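\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}

\title{Kawasaki dynamics in continuum: the optimal growth of correlation functions and the global Vlasov limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infinitely many particles jumping in $\R^d$ with pair repulsion are considered. Their evolution is known to preserve sub-Poissonian states, with a Ruelle constant growing at most exponentially in time. We prove that the growth is subexponential for every integrable jump kernel, and is $O(t^{d+1})$ for bounded kernels with a finite $d$-th moment. These bounds do not involve the potential, and $t^{d+1}$ is the exact order of the best such bound. For a class of fixed continuous potentials of finite range, the evolution of every homogeneous Poisson state is shown to leave each Banach space of the usual scale, so that a bound uniform in time is impossible. At the mesoscopic level, the Vlasov limit is established on every bounded time interval, with error $O(\varepsilon)$ and an expansion to all orders.
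\end{abstract}

\section{Introduction}

\subsection{The setup}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$. The continuum Kawasaki model with repulsion is given by
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}a(x-y)e^{-E^\phi(y,\gamma)}\left[F(\gamma\setminus x\cup y)-F(\gamma)\right]dy,
\end{equation}
where $E^\phi(y,\gamma)=\sum_{z\in\gamma}\phi(y-z)$. Throughout the paper, the kernel $a$ and the potential $\phi$ are even nonnegative Borel functions with
\begin{equation}\label{ass}
0<\alpha:=\int a(x)\,dx<\infty,\qquad c_\phi:=\int\big(1-e^{-\phi(x)}\big)dx<\infty .
\end{equation}
A state is a probability measure $\mu$ on $\Gamma$. We call it \emph{sub-Poissonian} if it has correlation functions $k^{(n)}_\mu$ and its \emph{type}
\[
\varkappa(\mu):=\sup_{n\geq1}\|k_\mu^{(n)}\|_\infty^{1/n}
\]
is finite. The type is the least constant in Ruelle's bound $k^{(n)}_\mu\leq\varkappa^n$. The evolution $\mu_0\mapsto\mu_t$ is obtained from the chain of equations
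\begin{equation}\label{H}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_0=k_{\mu_0},
\end{equation}
with $L^\Delta$ given in (\ref{LD}) below.

Berns, Kondratiev, Kozitsky and Kutoviy \cite{BKKK} constructed this evolution, and proved its Vlasov limit, up to a finite time depending on the initial type. They left open whether the evolution is global, and whether $k_t$ can leave every space $\K_\vartheta$ of their scale, that is, whether the type can be unbounded. Bara\'nska and Kozitsky \cite[Theorem 3.5]{BK} answered the first question. For $\phi\in L^1\cap L^\infty$, they continued the evolution to all $t>0$ and obtained
\begin{equation}\label{old}
\varkappa(\mu_t)\leq e^{\alpha t}\varkappa(\mu_0).
\end{equation}
On this basis, Kozitsky and R\"ockner \cite{KR} constructed a Markov process for a version of the model. To our knowledge, (\ref{old}) is the best available bound, and the second question has remained open. The Vlasov limit was also obtained by means of generating functionals in \cite{FKO}, and for a two-component model in \cite{BK2}, in both cases locally in time.

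Our goals are:
\begin{itemize}
\item to replace the factor $e^{\alpha t}$ in (\ref{old}) by one of the correct order;
\item to show that the type can tend to infinity for a fixed model and a fixed initial state;
\item to remove the restriction on time from the Vlasov limit.
\end{itemize}

\subsection{The overview of the results}

Section \ref{S3} treats the microscopic level. In Theorem \ref{main} we prove that
\begin{equation}\label{new}
\|k^{(n)}_t\|_\infty\leq g(t)^n\|k_0^{(n)}\|_\infty,\qquad n\geq1,\quad t\geq0,
\end{equation}
where $g$ depends on $a$ only. Under (\ref{ass}) alone, $g(t)\leq e^{\alpha t}$ and $g(t)=e^{o(t)}$. If $a$ is bounded and has a finite $d$-th moment, then $g(t)\leq C(1+t)^{d+1}$. The proof starts from the observation that repulsion can only cancel jumps of a free particle. We let a controller decide which jumps to cancel, and estimate the resulting Bellman equation. Bellman equations were used to study the concentration of controlled martingales in \cite{AZ}; see also \cite{GPZ}.

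For the lower bounds, we assume that $a$ is bounded, has compact support, and is bounded away from zero near the origin. With a suitable unit of length, this reads
\begin{equation}\label{reg}
a_0\I_{B_r}\leq a\leq A\I_{B_1}\qquad\text{for some }a_0,A>0,\ r\in(0,1],
\end{equation}
where $B_r$ is the open ball of radius $r$ about the origin. Theorem \ref{escape} concerns an arbitrary continuous $\phi\not\equiv0$ of compact support which vanishes near the origin. It gives $\varkappa(\mu_t)\geq ct\varkappa(\mu_0)$ for large $t$ and every homogeneous Poisson state $\mu_0$, however small its density is. This settles the second question mentioned above.

Section \ref{S4} treats the mesoscopic level. In Theorem \ref{vlasov} we prove the Vlasov limit for Poisson initial states on an arbitrary interval $[0,T]$. Repeating the local argument would halve the exponent of $\varepsilon$ at each time step. We compensate for this by an approximate solution of very high order, a device familiar from fluid mechanics, cf.\ \cite{Gr}. For $N$-body mean-field systems, expansions of this kind were obtained in \cite{PP}. Finally, Theorem \ref{sharp} and Corollary \ref{cor} show that, under (\ref{reg}),
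\begin{equation}\label{two}
c(1+t)^{d+1}\leq\sup_{\phi,\,\mu_0}\frac{\varkappa(\mu_t)}{\varkappa(\mu_0)}\leq C(1+t)^{d+1},\qquad t\geq0 .
\end{equation}
For the lower bound, we arrange distant groups of particles so that their potential forms an incoming spherical wave. The wave gathers mass from a volume of order $t^d$, and a narrow trap then supplies one more factor $t$. Transport of a diffusing particle by a travelling wave is known as the stochastic Stokes drift \cite{JL}. Here the wave has to be produced by the system itself.

Two problems remain open. The potential giving the lower bound in (\ref{two}) depends on $t$. For a single potential, our results only place the largest possible growth between $t$ and $t^{d+1}$. Also, we do not decide the question of \cite{BKKK} whether the solutions of the kinetic equation with a fixed $\phi$ are globally bounded.

\section{The basic notions}

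We use the notation of \cite{BKKK}; see also \cite{KK}. The letters $c$ and $C$ denote positive constants which may change from line to line. We write $|\cdot|$ also for cardinality and for Lebesgue measure.

\subsection{Measures and functions}

A function $G$ on the set $\Gamma_0$ of finite configurations is a sequence of symmetric functions $G^{(n)}$ on $(\R^d)^n$. The Lebesgue--Poisson measure is defined by $\int G\,d\lambda=\sum_{n\geq0}\frac1{n!}\int G^{(n)}dx$. The correlation function of $\mu$ is defined by
\begin{equation}\label{cf}
\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)\,\mu(d\gamma)=\int_{\Gamma_0}Gk_\mu\,d\lambda,\qquad G\geq0,
\end{equation}
where the sum runs over finite subsets. Put $e(f,\eta)=\prod_{x\in\eta}f(x)$. The Poisson measure $\pi_\varrho$ with density $\varrho$ has correlation function $e(\varrho,\cdot)$. For $\vartheta\in\R$, let $\K_\vartheta$ be the Banach space with the norm
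\[
\|k\|_\vartheta=\sup_{n\geq0}e^{\vartheta n}\|k^{(n)}\|_\infty .
\]
With $\tau_y=e^{-\phi(y-\cdot)}$ and $t_y=\tau_y-1$, the operator in (\ref{H}) is
\begin{align}
(L^\Delta k)(\eta)&=\sum_{y\in\eta}\int a(x-y)(Q_yk)(\eta\setminus y\cup x)\,dx-\sum_{x\in\eta}\int a(x-y)(Q_yk)(\eta)\,dy,\label{LD}\\
(Q_yk)(\eta)&=e(\tau_y,\eta)\int_{\Gamma_0}e(t_y,\xi)k(\eta\cup\xi)\,\lambda(d\xi).\label{Q}
\end{align}
Let $\mu$ be sub-Poissonian, and let $G\geq 0$ be integrable with only one nonzero component. Expanding $\prod_{z\in\gamma\setminus\eta}(1+t_y(z))$ and using (\ref{cf}), we get
\begin{equation}\label{Qid}
\int_\Gamma e^{-E^\phi(y,\gamma)}\sum_{\eta\Subset\gamma}G(\eta)\,\mu(d\gamma)=\int_{\Gamma_0}G\,Q_yk_\mu\,d\lambda .
\end{equation}
The expansion converges absolutely since $t_y\in L^1$. Hence, almost everywhere,
\begin{equation}\label{Qb}
0\leq Q_yk_\mu\leq k_\mu .
\end{equation}

\subsection{The local evolution}

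The basic estimate of \cite[Section 3.1]{BKKK}, which follows directly from (\ref{LD}), is
\begin{equation}\label{ovs}
\|L^\Delta k\|_{\vartheta'}\leq\frac{2\alpha\exp(c_\phi e^{-\vartheta})}{e(\vartheta-\vartheta')}\|k\|_\vartheta,\qquad\vartheta'<\vartheta .
\end{equation}
By a \emph{solution} of (\ref{H}) we mean a family with $k_t=k_0+\int_0^tL^\Delta k_s\,ds$ which, on each compact time interval, is bounded in some $\K_\vartheta$. By (\ref{ovs}), it is then a classical solution in every $\K_{\vartheta'}$ with $\vartheta'<\vartheta$.

Fix $\vartheta\in\R$ and $\delta>0$, and let
\begin{equation}\label{step}
0<t_*\leq\frac{\delta}{4\alpha}\exp\big(-c_\phi e^{\delta-\vartheta}\big).
\end{equation}
Applying (\ref{ovs}) $m$ times with steps $\delta/m$ gives $\|(L^\Delta)^mk\|_{\vartheta-\delta}\leq m!\,(2t_*)^{-m}\|k\|_\vartheta$. Suppose that $u_t=u_0+\int_0^t(L^\Delta u_s+f_s)ds$ with $u$ and $f$ bounded in $\K_\vartheta$. Iteration then yields
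\begin{equation}\label{duh}
\|u_t\|_{\vartheta-\delta}\leq2\|u_0\|_\vartheta+2t_*\sup_s\|f_s\|_\vartheta,\qquad t\leq t_*.
\end{equation}
In particular, solutions are unique. For $f=0$, it also yields
\begin{equation}\label{ser}
u_t=\sum_{m\geq0}\frac{t^m}{m!}(L^\Delta)^mu_0,\qquad t\leq t_*,
\end{equation}
where the $m$-th term has $\K_{\vartheta-\delta}$-norm at most $2^{-m}\|u_0\|_\vartheta$.

\begin{proposition}[{\cite[Theorems 3.1 and 3.8]{BKKK}}]\label{loc}
Let $k_{\mu_0}\in\K_{\vartheta_0}$ and $\vartheta<\vartheta_0$. Then (\ref{H}) has a solution in $\K_\vartheta$ for $0\leq t<\frac{\vartheta_0-\vartheta}{2\alpha}\exp(-c_\phi e^{-\vartheta})$. Each $k_t$ is the correlation function of a unique sub-Poissonian state.
\end{proposition}

\section{Microscopic dynamics}\label{S3}

\subsection{The Bellman equation}

Consider the space of bounded integrable Borel functions on $\R^d$ with the norm $\sup|\theta|+\|\theta\|_1$. The map
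\[
(\mathcal H\theta)(x)=\int a(h)\left[\theta(x+h)-\theta(x)\right]_+dh
\]
is globally Lipschitz on this space. So the problem
\begin{equation}\label{bell}
\frac{d}{dt}\theta_t=\mathcal H\theta_t,\qquad\theta_0=\theta\geq0,
\end{equation}
has a unique global solution, which is nondecreasing in $t$. Define the nondecreasing function
\begin{equation}\label{g}
g(t)=\sup\{\|\theta_t\|_1:\ \theta\geq0\text{ bounded},\ \|\theta\|_1=1\}.
\end{equation}

\begin{lemma}\label{glem}
The function $g$ has the following properties:
\begin{itemize}
\item[(a)] $g(t)\leq e^{\alpha t}$;
\item[(b)] $g(t)\leq C(1+t)^{d+1}$ if $a$ is bounded and $\int|x|^da(x)\,dx<\infty$;
\item[(c)] $t^{-1}\log g(t)\to0$ as $t\to\infty$, for every $a$ as in (\ref{ass}).
\end{itemize}
\end{lemma}

\begin{proof}
Claim (a) follows from $\mathcal H\theta\leq a*\theta$ for $\theta\geq0$.

Take a Poisson point process on $\R_+\times\R^d$ with intensity $a(h)\,ds\,dh$, and call its points $(s,h)$ \emph{proposals}. A \emph{thinned walk} $Y_t$ is the sum of $h$ over the accepted proposals with $s\leq t$. The decision on a proposal may depend on that proposal and on the past. Let $S_t$ be the sum of $|h|$ over all proposals with $s\leq t$, so that $|Y_s|\leq S_t$ for $s\leq t$.

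Given $t$ and $x$, accept $(s,h)$ exactly when $\theta_{t-s}(x+Y_{s-}+h)>\theta_{t-s}(x+Y_{s-})$. By (\ref{bell}), $\theta_{t-s}(x+Y_s)$ is then a bounded martingale. Thus, for this walk,
\begin{equation}\label{rep}
\theta_t(x)=\E\,\theta(x+Y_t).
\end{equation}

(b) Let $a\leq A$. We construct a measure $\mathsf K_t$ of mass at most $C(1+t)^{d+1}$ such that
\begin{equation}\label{ker}
\E\,\theta(x+Y_t)\leq(\mathsf K_t*\theta)(x)
\end{equation}
for all $x$, all $\theta\geq0$ and all thinned walks. By (\ref{rep}), this proves (b).

The point $x+Y_t$ is either $x$ or the target of some proposal. Summing over all proposals and using the compensation formula, we obtain
\begin{equation}\label{one}
\E\,\theta(x+Y_t)\leq\theta(x)+\int\theta(z)\int_0^t\E\,a(x-z+Y_s)\,ds\,dz .
\end{equation}
Fix $u\in\R^d$. If $2S_s<|u|$, then $|u+Y_{s'}|\geq|u|/2$ for all $s'\leq s$. Therefore
\[
a(u+Y_s)\leq A\I_{\{2S_s\geq|u|\}}+a(u)+\sum_{(s',h):\,s'\leq s}a(u+Y_{s'-}+h)\,\I_{\{|u+Y_{s'-}|\geq|u|/2\}} .
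\]
Since $(a*a)(v)\leq2A\int_{2|h|\geq|v|}a(h)\,dh$, it follows that
\[
\E\,a(u+Y_s)\leq b_s(u):=A\,\mathbb P(2S_s\geq|u|)+a(u)+2As\int_{4|h|\geq|u|}a(h)\,dh .
\]
Conditioning on the number of proposals and using Minkowski's inequality, we get $\E S_s^d\leq C(1+s)^d$. Hence
\[
\|b_s\|_1=2^dA|B_1|\,\E S_s^d+\alpha+2\cdot4^dA|B_1|\,s\int|h|^da(h)\,dh\leq C(1+s)^d .
\]
By (\ref{one}), the measure $\mathsf K_t(du)=\delta_0(du)+\big(\int_0^tb_s(u)\,ds\big)du$ has the required properties.

(c) Given $\delta>0$, write $a=a_1+a_2$ with even nonnegative summands, where $a_1\not\equiv0$ is bounded with compact support and $\|a_2\|_1\leq\delta$. The proposals split into two independent Poisson processes, and accordingly $Y=Y^1+Y^2$.

Let $N$ be the number of proposals of the second kind up to time $t$. Then $Y^2_t$ is one of the $2^N$ sums $v$ over their subsets. Conditionally on the second process, $Y^1$ is a thinned walk for $a_1$. If $\mathsf K_t$ is the measure in (\ref{ker}) for $a_1$, then
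\[
\theta_t(x)\leq\E\sum_v\theta(x+v+Y^1_t)\leq\E\sum_v(\mathsf K_t*\theta)(x+v).
\]
The sums $v$ do not depend on $x$. Integrating over $x$ and using $\E2^N\leq e^{\delta t}$, we get $g(t)\leq C_\delta(1+t)^{d+1}e^{\delta t}$. Since $g\geq1$ and $\delta$ is arbitrary, (c) follows.
\end{proof}

For $x=(x_1,\dots,x_n)$, let $x^{j,y}$ denote $x$ with $x_j$ replaced by $y$.

\begin{lemma}\label{comp}
Let $[0,t]\ni s\mapsto u_s\in L^\infty((\R^d)^n)$ be continuously differentiable. Suppose that, for all $G\in L^1((\R^d)^n)$,
\[
\frac{d}{ds}\int Gu_s\,dx=\sum_{j=1}^n\iint a(x_j-y)\left[G(x^{j,y})-G(x)\right]v_s(x,y)\,dy\,dx,
\]
where $0\leq v_s(x,y)\leq u_s(x)$. Then $\|u_t\|_\infty\leq g(t)^n\|u_0\|_\infty$.
\end{lemma}

\begin{proof}
Let $\theta^1,\dots,\theta^n$ be indicators of cubes, and let $\theta^j_s$ be the corresponding solutions of (\ref{bell}). Put $G_s(x)=\prod_j\theta^j_{t-s}(x_j)$. For every $j$,
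\[
\int a(x_j-y)\left[\theta^j_{t-s}(y)-\theta^j_{t-s}(x_j)\right]v_s(x,y)\,dy\leq(\mathcal H\theta^j_{t-s})(x_j)\,u_s(x).
\]
Multiply this by $\prod_{i\neq j}\theta^i_{t-s}(x_i)$, sum over $j$ and integrate. The result is $\frac{d}{ds}\int G_su_s\,dx\leq0$. Thus
\[
\int\prod_j\theta^j(x_j)\,u_t(x)\,dx\leq\int\prod_j\theta^j_t(x_j)\,u_0(x)\,dx\leq g(t)^n\|u_0\|_\infty\prod_j\|\theta^j\|_1 .
\]
Lebesgue's differentiation theorem completes the proof.
\end{proof}

\subsection{The evolution of states}

\begin{theorem}\label{main}
Assume (\ref{ass}), and let $\mu_0$ be sub-Poissonian. Then (\ref{H}) has a unique solution on $[0,+\infty)$, and each $k_t$ is the correlation function of a unique sub-Poissonian state $\mu_t$. The bound (\ref{new}) holds with $g$ given by (\ref{g}). In particular,
\[
\varkappa(\mu_t)\leq e^{o(t)}\varkappa(\mu_0)\qquad\text{as }t\to\infty.
\]
If $a$ is bounded and $\int|x|^da(x)\,dx<\infty$, then
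\[
\varkappa(\mu_t)\leq C(1+t)^{d+1}\varkappa(\mu_0),\qquad t\geq0.
\]
Both estimates are uniform in $\phi$ and $\mu_0$.
\end{theorem}

\begin{proof}
Consider an interval $[0,t]$ on which the solution exists and consists of correlation functions. By (\ref{LD}) and (\ref{Qb}), Lemma \ref{comp} applies to $u_s=k_s^{(n)}$ and $v_s(\cdot,y)=(Q_yk_s)^{(n)}$. This gives (\ref{new}) on that interval.

Now fix $T>0$. As long as such a solution exists within $[0,T]$, its type is at most $g(T)\varkappa(\mu_0)$. Proposition \ref{loc} therefore extends it by steps of a fixed length, and finitely many steps reach $T$. Uniqueness follows from (\ref{duh}), and the estimates of the type follow from Lemma \ref{glem}.
\end{proof}

\subsection{The escape from the spaces $\K_\vartheta$}

\begin{theorem}\label{escape}
Assume (\ref{reg}). Let $\phi\not\equiv0$ be continuous, have compact support, and vanish near the origin. Then there is $c>0$ with the following property. If $\mu_0=\pi_\varkappa$ with a constant $\varkappa>0$, then for each $t\geq1/\alpha$ there is $p_t>0$ such that
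\begin{equation}\label{low}
\|k_t^{(n)}\|_\infty\geq p_t\,(c\varkappa t)^n\qquad\text{for all }n\geq1 .
\end{equation}
Hence $\varkappa(\mu_t)\geq c\varkappa t$, and for every $\vartheta$ we have $k_t\notin\K_\vartheta$ for all large $t$.
\end{theorem}

\begin{proof}
We decrease $r$, if necessary, so that $\phi=0$ on $B_r$. Let $\operatorname{supp}\phi\subset B_R$.

\emph{Step 1: finite systems.} For finitely many particles, the process with generator (\ref{L}) is constructed as follows. Each particle has its own proposals, as in Lemma \ref{glem}, carrying independent marks uniform on $[0,1]$. A proposal with target $y$ is accepted if its mark is at most $e^{-E^\phi(y,\gamma)}$, where $\gamma$ is the current configuration.

Let $\Lambda$ be a ball, and let $q^\Lambda_t$ be the correlation function of this process started from $\pi_{\varkappa\I_\Lambda}$. We claim that
\begin{equation}\label{lim}
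q^\Lambda_t(\eta)\leq(\varkappa e^{\alpha t})^{|\eta|},\qquad q_t^\Lambda\to k_t\quad\text{a.e. as }\Lambda=B_l,\ l\to\infty .
\end{equation}
The law of the process stays absolutely continuous with respect to $\lambda$. The number of particles is conserved and has all exponential moments, so (\ref{Qid}) and (\ref{Qb}) hold for $q_t^\Lambda$. By Dynkin's formula for $\sum_{\eta\subset\gamma}G(\eta)$ and by (\ref{Qid}), each component of $q^\Lambda_t$ satisfies the integral form of (\ref{H}) in $L^1$. Dropping the negative term of (\ref{LD}), using (\ref{Qb}) and iterating, we get the bound in (\ref{lim}).

Thus $q^\Lambda$ is a solution, and it is given by (\ref{ser}) on consecutive time steps whose length does not depend on $\Lambda$. By dominated convergence, $L^\Delta$ preserves the a.e.\ convergence of sequences bounded in some $\K_\vartheta$. This proves (\ref{lim}).

\emph{Step 2: a cage.} Fix $t\geq1/\alpha$ and $\delta\in(0,r/2)$ with $A|B_\delta|\leq1/t$. Let $P=\{\phi>0\}$. For $y\neq0$, pick $p\in P$ with $p\cdot y<\inf_{p'\in P}p'\cdot y+|y|^2$, and put $z=y-p$. Then $\phi(y-z)>0$, whereas $-z=p-y$ lies outside the closure of $P$. So the translate $\phi(\cdot-z)$ is positive near $y$ and vanishes near $0$.

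By compactness, a finite sum of such translates is positive on $\{\delta\leq|y|\leq2\}$. Repeating the summands makes it as large as we wish there. Hence there exist points $z_1,\dots,z_M$ and $\iota\in(0,\delta)$ such that, whenever $\zeta=\{z_1',\dots,z_M'\}$ with $|z_j'-z_j|<\iota$,
\begin{equation}\label{cage}
E^\phi(y,\zeta)=0\quad\text{for }|y|<\iota,\qquad e^{-E^\phi(y,\zeta)}\leq\frac1{\alpha t}\quad\text{for }\delta\leq|y|\leq2 .
\end{equation}
Fix $R'>R+1+\max_j|z_j|$, and let $\Lambda\supset B_{R'}$. Let $\mathcal E$ be the following event for the initial configuration $\gamma$ and its proposals:
\begin{itemize}
\item $\gamma\cap B_{R'}$ is a set $\zeta$ as above, and its particles have no proposals during $[0,t]$;
\item for every other $x\in\gamma$, the total length $S_t$ of its proposals is less than $|x|-R-1$.
\end{itemize}
The two conditions concern independent parts of the Poisson process. The number of particles outside $B_{R'}$ which violate the second one is Poisson with mean at most $\varkappa\,\E|B_{R+1+S_t}|<\infty$. So $\mathbb P(\mathcal E)\geq p_t>0$ uniformly in $\Lambda$. On $\mathcal E$, whichever proposals are accepted, $\zeta$ stays in place and the other particles of $\gamma$ do not contribute to the energy in $B_1$.

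\emph{Step 3: filling the cage.} Add to $\gamma$ particles at $x_1,\dots,x_n\in B_{r/2}$, with their own proposals. Set $\bar w=1$ on $B_\delta$ and $\bar w=1/(\alpha t)$ elsewhere. To each added particle we attach a reference walk with the same starting point and the same marked proposals. It accepts a target $y$ if the mark is at most $\bar w(y)$. These walks are independent of each other and of $\mathcal E$.

The total jump rate of a reference walk is at most $2/t$. Its rate of jumping from $B_{r/2}$ into $B_\iota$ is at least $a_0|B_\iota|$. So, with probability at least $e^{-2}a_0|B_\iota|t$, it makes exactly one jump during $[0,t]$, and this jump ends in $B_\iota$.

Suppose that $\mathcal E$ occurs and all $n$ walks behave in this way. As long as the added particles are in $B_{r/2}$, their targets lie in $B_2$. By (\ref{cage}) and $\phi|_{B_r}=0$, the true acceptance threshold is then at most $\bar w$, and it equals $1$ on $B_\iota$. Induction over the proposals shows that the added particles follow their reference walks.

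The integral of $(q^\Lambda_t)^{(n)}$ over $B_\iota^n$ is the expected number of ordered $n$-tuples of distinct particles lying in $B_\iota$ at time $t$. The multivariate Mecke formula \cite[Chapter 4]{LP} expresses it as $\varkappa^n$ times the integral over $(x_1,\dots,x_n)\in\Lambda^n$ of the probability that all the added particles end in $B_\iota$. Therefore
\[
\int_{B_\iota^n}(q^\Lambda_t)^{(n)}dx\geq p_t\left(\varkappa|B_{r/2}|\,e^{-2}a_0|B_\iota|\,t\right)^n .
\]
By (\ref{lim}), this gives (\ref{low}) with $c=e^{-2}a_0|B_{r/2}|$.
\end{proof}

\section{Mesoscopic dynamics}\label{S4}

In this section, $\phi\in L^1\cap L^\infty$.

\subsection{The Vlasov equation}

The kinetic equation of the model is
\begin{equation}\label{kin}
\frac{d}{dt}\varrho_t=e^{-\phi*\varrho_t}(a*\varrho_t)-\varrho_t\,\big(a*e^{-\phi*\varrho_t}\big).
\end{equation}
For $0\leq\varrho_0\in L^\infty$, it has a unique global nonnegative classical solution in $L^\infty$, and $\|\varrho_t\|_\infty\leq e^{\alpha t}\|\varrho_0\|_\infty$; see \cite[Section 4.2]{BKKK}. Lemma \ref{comp} with $n=1$ and $v_s(x,y)=\varrho_s(x)e^{-(\phi*\varrho_s)(y)}$ improves this to
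\begin{equation}\label{kinb}
\|\varrho_t\|_\infty\leq g(t)\|\varrho_0\|_\infty .
\end{equation}

For $\varepsilon\in(0,1]$, let $k^\varepsilon_t$ be the solution from Theorem \ref{main} for the potential $\varepsilon\phi$ and the initial state $\pi_{\varrho_0/\varepsilon}$. Put $r^\varepsilon_t(\eta)=\varepsilon^{|\eta|}k^\varepsilon_t(\eta)$. Since $g$ does not depend on the potential,
\begin{equation}\label{rb}
0\leq r^\varepsilon_t(\eta)\leq\big(g(t)\|\varrho_0\|_\infty\big)^{|\eta|}.
\end{equation}
Write $\phi_y=\phi(y-\cdot)$. Then $\frac{d}{dt}r^\varepsilon_t=L_\varepsilon r^\varepsilon_t$, where $L_\varepsilon$ is given by (\ref{LD}) and (\ref{Q}) with $\tau_y$ replaced by $e^{-\varepsilon\phi_y}$ and $t_y$ replaced by $(e^{-\varepsilon\phi_y}-1)/\varepsilon$. The estimates (\ref{ovs})--(\ref{duh}) hold for $L_\varepsilon$ with $\|\phi\|_1$ in place of $c_\phi$.

\subsection{The scaling limit $\varepsilon\to0$}

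\begin{theorem}\label{vlasov}
Let $0\leq\varrho_0\in L^\infty$, let $T>0$ be arbitrary, and let $e^{-\vartheta}>g(T)\|\varrho_0\|_\infty$. Then
\[
\sup_{t\leq T}\|r^\varepsilon_t-e(\varrho_t,\cdot)\|_\vartheta\leq C\varepsilon,\qquad\varepsilon\in(0,1].
\]
More generally, there are $r_{j,t}\in\K_\vartheta$ independent of $\varepsilon$, with $r_{0,t}=e(\varrho_t,\cdot)$, such that for every $J\geq1$
\[
\sup_{t\leq T}\Big\|r^\varepsilon_t-\sum_{j<J}\varepsilon^jr_{j,t}\Big\|_\vartheta\leq C_J\varepsilon^J .
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$ with $e^{-\vartheta-\delta}>g(T)\|\varrho_0\|_\infty$. By (\ref{rb}), it is enough to consider small $\varepsilon$.

\emph{Step 1: expansion of the operator.} For complex $\varepsilon$, we have
\[
|e^{-\varepsilon\phi_y}|\leq e^{|\varepsilon|\|\phi\|_\infty},\qquad|(e^{-\varepsilon\phi_y}-1)/\varepsilon|\leq\phi_y\,e^{|\varepsilon|\|\phi\|_\infty}.
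\]
Thus $(L_\varepsilon k)(\eta)$ is entire in $\varepsilon$. For $\vartheta'<\vartheta''$, the operators $L_\varepsilon:\K_{\vartheta''}\to\K_{\vartheta'}$ are uniformly bounded on a disc about $\varepsilon=0$. By Cauchy's estimates,
\begin{equation}\label{Lexp}
L_\varepsilon=\sum_{i<N}\varepsilon^iL^{(i)}+O(\varepsilon^N)
\end{equation}
for every $N$, in the norm of operators from $\K_{\vartheta''}$ to $\K_{\vartheta'}$. The operator $L^{(0)}$ is that of the Vlasov hierarchy.

\emph{Step 2: the coefficients.} We solve on all of $[0,T]$ the equations
\begin{equation}\label{rj}
\frac{d}{dt}r_{j,t}=\sum_{i=0}^jL^{(i)}r_{j-i,t},\qquad r_{0,0}=e(\varrho_0,\cdot),\quad r_{j,0}=0\ \ (j\geq1).
\end{equation}
A function $k\in\K_{\vartheta'}$ is determined by its generating functional $B_k(\theta)=\int e(\theta,\cdot)k\,d\lambda$, $\theta\in L^1$. Let $B'(\theta;x)$ denote the kernel of the derivative of $B$ at $\theta$. Integration of (\ref{LD}) against $e(\theta,\cdot)$ gives the formula of \cite[Section 4]{FKO}:
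\begin{gather}
B_{L_\varepsilon k}(\theta)=\iint a(x-y)e^{-\varepsilon\phi(x-y)}\left[\theta(y)-\theta(x)\right]B_k'(\theta^\varepsilon_y;x)\,dx\,dy,\label{gf}\\
\theta^\varepsilon_y=\theta e^{-\varepsilon\phi_y}+(e^{-\varepsilon\phi_y}-1)/\varepsilon .\nonumber
\end{gather}
Let $\mathcal P_m$ be the Banach space of continuous polynomials on $L^1$ of degree at most $m$. Bounded multilinear forms on $L^1$ have bounded kernels. So each $P\in\mathcal P_m$ equals $B_f$ for a bounded $f$ with $f^{(n)}=0$ for $n>m$. Writing $\langle\varrho,\theta\rangle=\int\varrho\theta\,dx$, we have
\begin{equation}\label{ans}
e^{\langle\varrho,\theta\rangle}P(\theta)=B_k(\theta),\qquad k(\eta)=\sum_{\xi\subset\eta}f(\xi)e(\varrho,\eta\setminus\xi).
\end{equation}
The sum has at most $(1+|\eta|)^m$ nonzero terms. Hence $(\varrho,P)\mapsto k\in\K_{\vartheta+\delta}$ is continuously differentiable for $\|\varrho\|_\infty<e^{-\vartheta-\delta}$.

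For such $k$, we insert into (\ref{gf})
\[
B_k'(\theta^\varepsilon_y;x)=e^{\langle\varrho,\theta\rangle}e^{\langle\varrho,\theta^\varepsilon_y-\theta\rangle}\left[\varrho(x)P(\theta^\varepsilon_y)+P'(\theta^\varepsilon_y;x)\right].
\]
At $\varepsilon=0$, the difference $\theta^\varepsilon_y-\theta$ equals $-\phi_y$. Its other Taylor coefficients are affine maps of $\theta\in L^1$, bounded uniformly in $y$. It follows that $e^{-\langle\varrho,\theta\rangle}B_{L^{(i)}k}(\theta)$ belongs to $\mathcal P_{m+i+1}$ and depends continuously on $(\varrho,P)$. Further, by (\ref{kin}),
\[
\frac{d}{dt}\langle\varrho_t,\theta\rangle=\iint a(x-y)\left[\theta(y)-\theta(x)\right]e^{-(\phi*\varrho_t)(y)}\varrho_t(x)\,dx\,dy .
\]
We seek $r_{j,t}$ in the form (\ref{ans}) with $\varrho=\varrho_t$ and $P=P_{j,t}\in\mathcal P_{2j}$. Then (\ref{rj}) turns into $\frac{d}{dt}P_{j,t}=M_tP_{j,t}+R_{j,t}$, where
\begin{align*}
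(M_tP)(\theta)=\iint&a(x-y)\left[\theta(y)-\theta(x)\right]e^{-(\phi*\varrho_t)(y)}\\
&\times\left\{\varrho_t(x)\left[P(\theta-\phi_y)-P(\theta)\right]+P'(\theta-\phi_y;x)\right\}dx\,dy,
\end{align*}
and $R_{j,t}$ collects the terms with $i\geq1$.

The expression in braces has lower degree than $P$. So $M_t$ is a bounded operator on each $\mathcal P_m$, norm continuous in $t$. For $j=0$, the solution is $P_{0,t}=1$. For $j\geq1$, by induction, $R_{j,t}$ is continuous in $t$ and has degree at most $\max_{i\geq1}[2(j-i)+i+1]=2j$. Thus $P_{j,t}$ is found from a linear ordinary differential equation in $\mathcal P_{2j}$, which is solvable on $[0,T]$. By (\ref{kinb}), each $r_j$ is continuously differentiable in $\K_{\vartheta+\delta}$.

\emph{Step 3: stability.} Put $u_t=r^\varepsilon_t-\sum_{j<N}\varepsilon^jr_{j,t}$. By (\ref{rb}), (\ref{Lexp}) and (\ref{rj}), on $[0,T]$ we have
\[
u_0=0,\qquad\|u_t\|_{\vartheta+\delta}\leq C_N,\qquad\Big\|\frac{d}{dt}u_t-L_\varepsilon u_t\Big\|_\vartheta\leq C_N\varepsilon^N .
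\]
Take $t_*$ as in (\ref{step}) with $\|\phi\|_1$ in place of $c_\phi$. It depends neither on $\varepsilon$ nor on $N$. By (\ref{duh}) and the inequality $\|u\|_\vartheta^2\leq\|u\|_{\vartheta+\delta}\|u\|_{\vartheta-\delta}$,
\[
\|u_{s+t}\|_\vartheta\leq C_N\left(\|u_s\|_\vartheta+\varepsilon^N\right)^{1/2},\qquad t\leq t_*,\quad s+t\leq T.
\]
With $l=\lceil T/t_*\rceil$, this gives $\sup_{t\leq T}\|u_t\|_\vartheta\leq C_N\varepsilon^{N2^{-l}}$. It remains to take $N=2^lJ$ and to note that the terms with $J\leq j<N$ are $O(\varepsilon^J)$.
\end{proof}

\subsection{The optimality of the exponent $d+1$}

\begin{theorem}\label{sharp}
Assume (\ref{reg}). There is $c>0$ such that, for every $T\geq0$, one can find an even bounded $\phi\geq0$ of compact support and $0\leq\varrho_0\leq1$ for which the solution of (\ref{kin}) satisfies $\|\varrho_T\|_\infty\geq c(1+T)^{d+1}$.
\end{theorem}

\begin{corollary}\label{cor}
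Under (\ref{reg}), the estimate (\ref{two}) holds, where the supremum runs over all $\phi$ as in (\ref{ass}) and all $\mu_0$ with $0<\varkappa(\mu_0)<\infty$.
\end{corollary}

\begin{proof}
The upper bound is contained in Theorem \ref{main}. For the lower one, take $\phi$ and $\varrho_0$ from Theorem \ref{sharp} with $T=t$. Consider the potential $\varepsilon\phi$ and the state $\mu_0=\pi_{\varrho_0/\varepsilon}$, whose type is at most $1/\varepsilon$. By Theorem \ref{vlasov}, $\varepsilon\|(k^\varepsilon_t)^{(1)}\|_\infty\to\|\varrho_t\|_\infty$ as $\varepsilon\to0$, which gives the claim.
\end{proof}

We prepare the proof of Theorem \ref{sharp} by three lemmas. Assume (\ref{reg}) and fix $T>0$. A \emph{field} is a measurable function $V:[0,T]\times\R^d\to[0,\infty]$. For $0\leq\sigma_0\in L^\infty$, let $\sigma[V,\sigma_0]$ be the solution of the linear equation
\begin{equation}\label{lin}
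\frac{d}{dt}\sigma_t=e^{-V_t}(a*\sigma_t)-\sigma_t\,(a*e^{-V_t}),
\end{equation}
understood in integral form. This evolution preserves positivity and mass, and
\begin{equation}\label{dys}
\sigma_t\leq\sum_{n\geq0}\frac{t^n}{n!}\,a^{*n}*\sigma_0 .
\end{equation}
Put $\|f\|_*=\int|f(x)|e^{-|x|}dx$, and define the distance between fields by
\[
\mathsf d(V,V')=\int_0^T\|e^{-V_t}-e^{-V'_t}\|_*\,dt.
\]
Convergence almost everywhere or in $L^1_{\rm loc}$ implies convergence in $\mathsf d$. Since $\|a*f\|_*\leq e\alpha\|f\|_*$, Gronwall's inequality gives
\begin{equation}\label{cont}
\sup_{t\leq T}\|\sigma_t[V,\sigma_0]-\sigma_t[V',\sigma_0']\|_*\leq C\left(\|\sigma_0-\sigma_0'\|_*+\mathsf d(V,V')\right).
\end{equation}
Here $C$ depends only on $\alpha$, $T$ and a common bound for $\sigma_0$ and $\sigma_0'$.

\begin{definition}\label{net}
A network consists of bounded nonnegative compactly supported functions $\sigma_0^i$, $1\leq i\leq m$, and $\psi_{ij}$, $1\leq j<i\leq m$. Its fields and populations are defined recursively by
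\[
V^i=\sum_{j<i}\psi_{ij}*\sigma^j,\qquad\sigma^i=\sigma[V^i,\sigma_0^i].
\]
By $\V$ we denote the $\mathsf d$-closure of the set of the last fields $V^m$ of all networks.
\end{definition}

In a network, a population acts on the later ones and feels no reaction from them. The next lemma, proved in the Appendix, shows that a single equation (\ref{kin}) with an even potential can imitate this.

\begin{lemma}\label{sim}
Let $V\in\V$, let $0\leq\sigma_0\leq1$ have compact support, and let $b<\|\sigma_T[V,\sigma_0]\|_\infty$. Then there exist an even bounded $\phi\geq0$ of compact support and $0\leq\varrho_0\leq1$ such that $\|\varrho_T\|_\infty>b$.
\end{lemma}

\begin{lemma}\label{cone}
The class $\V$ has the following properties.
\begin{itemize}
\item[(a)] It is closed under sums and multiplication by positive numbers.
\item[(b)] Let $V\in\V$, $0\leq\sigma_0\in L^\infty$ and $\sigma=\sigma[V,\sigma_0]$. Then $\sigma\in\V$, and $\psi*\sigma\in\V$ for every bounded $\psi\geq0$.
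\item[(c)] It contains all fields independent of time.
\item[(d)] For an open half-space $\Pi$ and $T_1\in[0,T)$, it contains the field equal to $\infty$ on $(T_1,T]\times\Pi$ and to $0$ elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) To add the last fields of two networks, list the populations of both and append one more, which receives the kernels of both last populations. To multiply a last field by a number, multiply its kernels. Both operations on fields are $\mathsf d$-continuous.

(b) Suppose first that $V$ is the last field of a network, and that $\sigma_0$ and $\psi$ have compact supports. Give the last population the initial value $\sigma_0$, and append a new one with the single kernel $\psi$. This shows $\psi*\sigma\in\V$. The general case follows from (\ref{cont}) and truncation of $\sigma_0$ and $\psi$. Letting $\psi$ run through an approximate identity gives $\sigma\in\V$.

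(c) We have $0\in\V$, and so $K=\sigma[0,K]\in\V$ for constant $K\geq0$. For bounded $U\geq0$, $\sigma[K,U]\to U$ as $K\to\infty$. Any other $U$ is an increasing limit of bounded ones.

(d) Let $\nu$ be the inner unit normal of $\Pi$. Let $U=0$ on $\Pi$ and $U=\infty$ elsewhere. For $j\geq1$, put
\[
M_j=\int a(h)e^{j\nu\cdot h}dh\geq\alpha,\qquad\sigma^j_0(x)=\I_\Pi(x)e^{j\nu\cdot x-M_jT_1}.
\]
By (b) and (c), the increasing limit $\sigma^j=\lim_n\sigma[U,\min(n,\sigma_0^j)]$ is in $\V$. For the operator $Pf=\I_\Pi\,(a*f)$, we have $e^{-\alpha t}e^{tP}\sigma^j_0\leq\sigma^j_t\leq e^{tP}\sigma_0^j$. Moreover,
\[
(M_j-\alpha)\sigma_0^j\leq P\sigma_0^j\leq M_j\sigma^j_0,
\]
where the lower bound comes from the steps $h$ with $\nu\cdot h>0$. Thus $\sigma^j$ vanishes outside $\Pi$, and on $\Pi$
\[
e^{j\nu\cdot x+M_j(t-T_1)-2\alpha t}\leq\sigma^j_t(x)\leq e^{j\nu\cdot x+M_j(t-T_1)} .
\]
Since $M_j/j\to\infty$, the fields $\sigma^j$ converge almost everywhere to the required one.
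\end{proof}

\begin{lemma}\label{wave}
There exist $\omega>0$ and a bounded $F:\R^d\to\mathbb C$, both independent of $T$, such that $F(x)-e^{i|x|}\to0$ as $|x|\to\infty$, and
\begin{equation}\label{V}
V_t(x)=\log(1/\omega)+\delta\re\big(e^{i\omega t}F(x)\big)
\end{equation}
belongs to $\V$ for every $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1: a forced oscillation.} Let $D=B_{r/2}$, and fix a unit vector $\nu$. Put $U_s(x)=\cos(\nu\cdot x+s)$ and $w_s=\I_De^{-U_s}$. Consider
\[
\partial_sp_s=w_s(a*p_s)-p_s(a*w_s)
\]
for probability densities $p_s$ on $D$. By (\ref{reg}), both $w_s(a*p_s)$ and $a*w_s$ lie between positive constants on $D$. So the linear map $p_0\mapsto p_{2\pi}$ satisfies $p_{2\pi}\geq c\I_D$, and it is a strict $L^1$-contraction on probability densities. Hence there is a $2\pi$-periodic solution $p_s$. By the equation, it also lies between positive constants on $D$. Set
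\[
q(x)=\frac1{2\pi}\int_0^{2\pi}e^{-is}p_s(x)\,ds,\qquad\hat q(\xi)=\int e^{-i\xi\cdot x}q(x)\,dx .
\]
We claim that $\hat q(\nu)\neq0$. With $u_s=p_s/w_s$ on $D$, we have
\begin{multline*}
\frac{d}{ds}\int_Dp_s(\log p_s+U_s)\,dx=\int_Dp_s\,\partial_sU_s\,dx\\
-\frac12\iint_{D^2}a(x-y)w_s(x)w_s(y)\left[u_s(x)-u_s(y)\right]\log\frac{u_s(x)}{u_s(y)}\,dx\,dy .
\end{multline*}
The mean of the first term on the right over a period is $\operatorname{Im}\hat q(\nu)$. If it were zero, the nonnegative double integral would vanish for all $s$. Then each $u_s$ would be constant on $D$, and so $\partial_sp_s=0$. This would make $U_\pi-U_0$ constant on $D$, which is false.

\emph{Step 2: the oscillation sustains itself.} Let $\sigma^\beta_t$ be probability densities on $D$, indexed by a phase $\beta\in\R/2\pi\mathbb Z$. For a bounded $m:\R^d\to\mathbb C$, set
\[
\Phi_m^\beta(\sigma)=\frac1{2\pi}\int_0^{2\pi}\left[\|m\|_\infty+\re(e^{-i\beta'}m)\right]*\sigma^{\beta+\beta'}\,d\beta' .
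\]
The kernels in brackets take values in $[0,2\|m\|_\infty]$. For the family $\bar\sigma^\beta_t=p_{\omega t+\beta}$,
\begin{equation}\label{Phi}
\Phi^\beta_m(\bar\sigma)_t=\|m\|_\infty+\re\big(e^{i(\omega t+\beta)}\,m*q\big).
\end{equation}
Take $m_0(x)=e^{i\nu\cdot x}/\hat q(\nu)$, so that $m_0*q=e^{i\nu\cdot x}$. Let $K=\|m_0\|_\infty$ and $0<\omega\leq e^{-K}$. To a family of bounded fields $W^\beta$, continuous in $\beta$ in the supremum norm, we assign
\[
\sigma^\beta=\sigma[W^\beta+\infty\cdot\I_{D^c},\,p_\beta],\qquad(\mathcal TW)^\beta=\log(1/\omega)-K+\Phi^\beta_{m_0}(\sigma).
\]
By (\ref{Phi}), the family $\bar W^\beta_t=\log(1/\omega)+U_{\omega t+\beta}$ is a fixed point of $\mathcal T$, with populations $\bar\sigma^\beta$.

The evolution (\ref{lin}) is an $L^1$-contraction. So, for two populations as above, in fields $W$ and $W'$, Duhamel's formula gives
\[
\|\sigma_t-\sigma'_t\|_1\leq\|\sigma_0-\sigma_0'\|_1+2\alpha\int_0^t\|W_s-W_s'\|_\infty\,ds .
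\]
Therefore $\mathcal T$ preserves continuity in $\beta$, and
\[
\sup_\beta\|(\mathcal TW)^\beta_t-\bar W^\beta_t\|_\infty\leq4\alpha K\int_0^t\sup_\beta\|W_s^\beta-\bar W^\beta_s\|_\infty\,ds .
\]
Thus the iterates $\mathcal T^n0$ converge to $\bar W$ uniformly. Their populations converge to $\bar\sigma$ in $L^1$, uniformly in $\beta$ and $t\leq T$.

If all $W^\beta$ are in $\V$, then so are all $\Phi_m^\beta(\sigma)$. This follows from Lemma \ref{cone}, since the integral over $\beta'$ is a uniform limit of Riemann sums. By induction, all iterates consist of fields from $\V$. Passing to the limit, we conclude that the field (\ref{Phi}) is in $\V$ for every bounded $m$ and every $\omega\leq e^{-K}$. Note that $q$ and $K$ do not depend on $T$.

\emph{Step 3: a spherical wave.} The functions $\hat q$ are continuous, and the unit sphere is compact. So there are finitely many functions $q_j$ from Step 1, and a continuous partition of unity $\{\zeta_j\}$ on the sphere, such that $\hat q_j\neq0$ on $\operatorname{supp}\zeta_j$. With $\hat x=x/|x|$, put
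\[
m_j(x)=e^{i|x|}\,\zeta_j(\hat x)/\hat q_j(\hat x),\qquad F=\sum_jm_j*q_j .
\]
As $|x|\to\infty$, we have $|x-y|=|x|-\hat x\cdot y+o(1)$ uniformly in $y\in D$. Hence $(m_j*q_j)(x)=e^{i|x|}\zeta_j(\hat x)+o(1)$, and $F(x)=e^{i|x|}+o(1)$.

Choose $\omega$ admissible in Step 2 for all $q_j$, and such that $\log(1/\omega)\geq\sum_j\|m_j\|_\infty$. Then (\ref{V}) is a nonnegative constant plus $\delta$ times a sum of fields (\ref{Phi}) with $\beta=0$. So it lies in $\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $T$ in a bounded interval, take $\phi=0$ and $\varrho_0\equiv1$. So let $T$ be large. All constants below are independent of $T$.

\emph{Step 1: the inward drift.} In the time $s=\omega t$, equation (\ref{lin}) with the field (\ref{V}) is the forward equation for the generators
\[
(\mathcal A_sf)(x)=\int a(h)\exp\left(-\delta\re\big(e^{is}F(x+h)\big)\right)\left[f(x+h)-f(x)\right]dh .
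\]
We show that, for a suitable $\delta$, there are $b,R>0$ and a function $f_s(x)=|x|+O(1)$ such that
\begin{equation}\label{lyap}
(\partial_s+\mathcal A_s)f_s\leq-b+C\I_{B_R}.
\end{equation}
For a unit vector $\nu$, write $\xi=\nu\cdot h$ and
\[
b_1=\int a(h)(1-\cos\xi)\,dh,\qquad b_2=\int a(h)\,\xi\sin\xi\,dh .
\]
Both are continuous in $\nu$, and positive because $|\xi|\leq1$. For a $2\pi$-periodic function $\chi$ of a real variable $v$, put
\begin{align*}
(\mathcal D\chi)(v)&=\chi'(v)+\int a(h)\left[\chi(v+\xi)-\chi(v)\right]dh,\\
\Psi_\nu(v)&=\chi'(v)+\int a(h)e^{-\delta\cos(v+\xi)}\left[\xi+\chi(v+\xi)-\chi(v)\right]dh .
\end{align*}
Take $\chi=\delta\chi_1+\delta^2\chi_2$. Since $a$ is even,
\begin{gather*}
\Psi_\nu=\delta\left(\mathcal D\chi_1+b_2\sin v\right)+\delta^2\left(\mathcal D\chi_2+Z\right)+O(\delta^3),\\
Z(v)=\int a(h)\left\{\tfrac12\xi\cos^2(v+\xi)-\cos(v+\xi)\left[\chi_1(v+\xi)-\chi_1(v)\right]\right\}dh .
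\end{gather*}
The choice
\[
\chi_1(v)=\frac{b_2}{1+b_1^2}\,(\cos v+b_1\sin v)
\]
cancels the term of order $\delta$. Then $Z$ is a trigonometric polynomial of degree at most two, with mean value
\[
\bar Z=-\frac{b_1b_2}{2(1+b_1^2)}<0 .
\]
The operator $\mathcal D$ multiplies $e^{ilv}$ by $il-\int a(h)(1-\cos l\xi)\,dh$, which is nonzero for $l\neq0$. So $\mathcal D\chi_2=\bar Z-Z$ is solved by a real trigonometric polynomial whose coefficients are continuous in $\nu$. We obtain $\Psi_\nu=\delta^2\bar Z+O(\delta^3)$ uniformly in $\nu$ and $v$. Fix $\delta\in(0,1]$ and $b>0$ such that $\Psi_\nu\leq-2b$ for all $\nu$.

Write $\chi_\nu$ for the function just constructed, and let $f_s(x)=|x|+\chi_{\hat x}(|x|+s)$. As $|x|\to\infty$, uniformly in $|h|\leq1$, we have $|x+h|=|x|+\hat x\cdot h+o(1)$, and the directions of $x+h$ and $x$ differ by $o(1)$. Together with Lemma \ref{wave}, this gives
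\[
(\partial_s+\mathcal A_s)f_s(x)=\Psi_{\hat x}(|x|+s)+o(1)
\]
uniformly in $s$. The left-hand side is also bounded, so (\ref{lyap}) follows.

\emph{Step 2: gathering the mass.} Let $S=\omega T/2$, $\ell=bS/2$, $\sigma_0=\I_{B_\ell}$ and $\sigma=\sigma[V,\sigma_0]$. By (\ref{dys}), $\sigma_t$ has finite moments. By (\ref{lyap}),
\[
\frac{d}{ds}\int f_s\,\sigma_{s/\omega}\,dx\leq-b|B_\ell|+C\int_{B_R}\sigma_{s/\omega}\,dx .
\]
Integrate over $[0,S]$, using $f_S\geq-C$ everywhere and $f_0\leq\ell+C$ on $B_\ell$. This yields
\[
C\int_0^S\int_{B_R}\sigma_{s/\omega}\,dx\,ds\geq(bS/2-2C)|B_\ell| .
\]
So, for large $T$, there is $T_1\leq T/2$ with $\int_{B_R}\sigma_{T_1}dx\geq cT^d$. Covering $B_R$ by finitely many balls of radius $r/2$, we find one of them, $D'=z+B_{r/2}$, with
\begin{equation}\label{mass}
\int_{D'}\sigma_{T_1}\,dx\geq cT^d .
\end{equation}

\emph{Step 3: the trap.} Let $\Sigma=\{x:|(x-z)\cdot e_1|\leq1/T\}$, where $e_1$ is the first basis vector. Let $W=\infty$ on $(T_1,T]\times\Sigma^c$, and $W=V$ elsewhere. Since $\Sigma^c$ consists of two half-spaces, $W\in\V$ by Lemma \ref{cone}. The solution $\tilde\sigma=\sigma[W,\sigma_0]$ coincides with $\sigma$ up to time $T_1$.

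For $t>T_1$, the loss rate satisfies $a*e^{-W_t}\leq a*\I_\Sigma\leq C/T$ everywhere. Hence $\tilde\sigma_t\geq e^{-C}\sigma_{T_1}$ on $[T_1,T]$. By (\ref{reg}) and (\ref{mass}), $a*\tilde\sigma_t\geq cT^d$ on $D'$. On $\Sigma$ we have $e^{-W_t}\geq\omega e^{-\|F\|_\infty}$. Therefore, on the set $D'\cap\Sigma$ of positive measure,
\[
\tilde\sigma_T\geq e^{-C}\int_{T_1}^Te^{-W_t}(a*\tilde\sigma_t)\,dt\geq cT^{d+1}.
\]
Lemma \ref{sim} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{sim}}

The norm $\|\cdot\|_\infty$ is lower semicontinuous with respect to $\|\cdot\|_*$. By (\ref{cont}), we may therefore assume that $V=V^m$ and $\sigma_0=\sigma_0^m$ for some network. For $j<m$, multiplying $\sigma_0^j$ by a positive constant and dividing all $\psi_{ij}$ by it changes none of the fields. So we may also assume that $\sigma^j_0\leq1$ for all $j$.

We use many distant copies of each population. Given $N\geq1$, choose disjoint sets $Z_1,\dots,Z_m\subset\{3^le_1:l\geq0\}$ with $|Z_i|=N^{m-i}$, and let $Z$ be their union. By uniqueness of ternary expansions, for $z,u,v\in Z$ with $u\neq v$,
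\begin{equation}\label{sidon}
z-u+v\in Z\quad\text{if and only if}\quad u=z .
\end{equation}
For large $\ell$, define
\begin{align*}
\varrho_0(x)&=\sum_i\sum_{z\in Z_i}\sigma_0^i(x-\ell z),\\
\phi(x)&=\sum_{j<i}\frac1{|Z_j|}\sum_{u\in Z_i}\sum_{v\in Z_j}\left[\psi_{ij}\big(x-\ell(u-v)\big)+\psi_{ij}\big(-x-\ell(u-v)\big)\right].
\end{align*}
Then $\phi$ is even, bounded, nonnegative and compactly supported. If $\ell$ is large enough, then $\varrho_0\leq1$, and $\varrho_0(\ell z+\cdot)=\sigma_0^i$ on $B_N$ for all $z\in Z_i$.

The solution of (\ref{kin}) is $\varrho=\sigma[\phi*\varrho,\varrho_0]$. By (\ref{dys}), $\varrho_t\leq e^{\alpha T}$ for $t\leq T$. For the same reason, $\varrho_t\leq\sum_{n\geq h}(\alpha T)^n/n!$ at distance at least $h$ from $\operatorname{supp}\varrho_0$.

Put $\check\psi(x)=\psi(-x)$. For $z\in Z$, we have
\begin{multline*}
(\phi*\varrho_t)(\ell z+x)=\sum_{j<i}\frac1{|Z_j|}\sum_{u\in Z_i}\sum_{v\in Z_j}\Big[(\psi_{ij}*\varrho_t)\big(x+\ell(z-u+v)\big)\\
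+(\check\psi_{ij}*\varrho_t)\big(x+\ell(z+u-v)\big)\Big].
\end{multline*}
Let $|x|\leq N$. Consider the first terms with $u\neq z$ and the second terms with $v\neq z$. By (\ref{sidon}), they are evaluated at distance at least $\ell-N$ from $\ell Z$. Their number does not depend on $\ell$. So we can fix $\ell=\ell_N$ so large that their sum is at most $1/N$.

The second terms with $v=z$ describe the reaction of the later populations. Their sum is at most $C/N$, because $|Z_i|/|Z_j|\leq1/N$ for $j<i$. Consequently, for $z\in Z_i$,
\begin{equation}\label{app}
(\phi*\varrho_t)(\ell z+x)=\sum_{j<i}\frac1{|Z_j|}\sum_{v\in Z_j}(\psi_{ij}*\varrho_t)(\ell v+x)+O(1/N),
\end{equation}
uniformly in $z$, $|x|\leq N$ and $t\leq T$.

We now show by induction on $i$ that
\begin{equation}\label{ind}
\max_{z\in Z_i}\ \sup_{t\leq T}\|\varrho_t(\ell z+\cdot)-\sigma^i_t\|_*\to0\qquad\text{as }N\to\infty .
\end{equation}
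Suppose that this holds for all $j<i$, which is no condition for $i=1$. The kernels $\psi_{ij}$ are bounded and compactly supported. So, by (\ref{app}), the fields $(\phi*\varrho)(\ell z+\cdot)$ converge to $V^i$ locally uniformly, and hence in $\mathsf d$, uniformly in $z\in Z_i$. Equation (\ref{lin}) is translation invariant, so (\ref{cont}) gives (\ref{ind}) for $i$.

Finally, (\ref{ind}) with $i=m$ and lower semicontinuity yield
\[
\liminf_{N\to\infty}\|\varrho_T\|_\infty\geq\|\sigma_T^m\|_\infty>b,
\]
which proves the lemma. \hfill$\square$

\end{document}
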